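\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title[Integral points: a short proof]{Integral points on flat convex curves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deshouillers and Ubis found the order of magnitude of the largest number of integral points on a convex arc whose length, least radius of curvature and initial slope are prescribed. We give a short elementary proof of their theorem, with explicit constants and a single construction for all lengths and slopes.
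\end{abstract}

\maketitle

\section{Introduction}

How many points of $\Z^2$ can a plane arc of length $\ell$ contain? A segment may contain about $\ell$ of them, but Jarn\'ik \cite{J} showed that for strictly convex arcs the answer has order $\ell^{2/3}$. His examples are obtained by placing short integral vectors end to end, in the order of their slopes.

In 1988, Grekos \cite{G} took into account the least radius of curvature $r$ of the arc. For $\ell\le r$ he proved that there are $O(1+\ell r^{-1/3})$ integral points, and that this order is attained when $\ell$ exceeds $r^{2/3+\epsilon}$. Precise forms of the upper bound, for arbitrary lattices, have since been given by Howard and Trifonov \cite{HT}.

For shorter arcs the direction matters: Deshouillers and Grekos \cite{DG} found that an arc which starts horizontally has only $O(1+\ell^2/r)$ integral points. In 2018, Deshouillers and Ubis \cite{DU} obtained the right order for every initial slope. The purpose of this note is to prove their theorem in a simpler way.

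We keep their notation. A \emph{strictly convex $\C^2$ curve} $\Ga$ is given by a $\C^2$ map $\gamma=(x,y)$ from a compact interval to $\R^2$, with $\det(\gamma',\gamma'')\neq0$ everywhere. We write $\ell(\Ga)$ for its length, $N(\Ga)$ for the number of its integral points, and $r(\Ga)$ for the minimum of its radius of curvature $|\gamma'|^3/|\det(\gamma',\gamma'')|$. After a symmetry of $\Z^2$, we have $0\le y'\le x'$ at the initial point, and $w(\Ga)\in[0,1]$ is the value of $y'/x'$ there. Finally, $\|t\|$ is the distance from $t$ to $\Z$, and for $t>0$
\[
\delta_{w,t}=\min_{q\in\Z,\ q\ge1}\,(qt+\|qw\|).
\]

The following is \cite[Theorem 1.1]{DU}, with numerical values for the constants.

\begin{theorem}[Main result]\label{main}
Let $r\ge\ell\ge1$ and $w\in[0,1]$. Let $N_{w,\ell,r}$ be the largest value of $N(\Ga)$ among strictly convex $\C^2$ curves with $\ell(\Ga)=\ell$, $r(\Ga)=r$ and $w(\Ga)=w$, and put
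\[
m=\min\left(\ell r^{-1/3},\ \ell\,\delta_{w,\ell/r}\right).
\]
Then
\[
\frac{1+m}{201}\le N_{w,\ell,r}\le 3(1+m).
\]
\end{theorem}

\begin{rem}
Most of the work in \cite{DU}, the only earlier proof we know of, goes into the lower bound. Three cases are distinguished there, according to the rational approximations of $w$. One uses Farey fractions of order about $r^{1/3}$, counted by M\"obius inversion and the prime number theorem; the other two use explicit sequences of points. An interpolation result then provides a curve through the points, and a gluing argument deals with $\ell>r^{2/3}/12$.
\end{rem}

\begin{rem}
We make two changes. First, we use fractions of order about $\ell/m$, which may be much larger than $r^{1/3}$. At that order Dirichlet's approximation theorem, the only result we quote, shows that there are enough fractions near any $w$, and the cases disappear. Second, we do not choose the points before the curve. We start from a circle of radius $r$ and lengthen it until some of its chords become integral vectors. This can only increase the radius of curvature, so that no curvature estimate and no gluing are needed.
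\end{rem}

From now on, $w$, $\ell$, $r$ and $m$ are as in Theorem \ref{main}, and we write
\[
\theta_0=\arctan w\in[0,\pi/4],\qquad u(\theta)=(\cos\theta,\sin\theta).
\]

\section{Upper bounds}

The two ideas in this section are known. The first, that an integral triangle has area at least $1/2$, is classical, and the constant it gives below is that of \cite{HT}. The second, to count the lines of a given rational slope which meet the curve, comes from \cite{DG} and \cite{DU}. Each takes only a few lines when expressed through the tangent angle.

Let $\Ga$ be a curve as in Theorem \ref{main}, parametrized by arc length $s\in[0,\ell]$. Then $\gamma'(s)=u(\theta(s))$, where $\theta$ is strictly monotonic, $\theta(0)=\theta_0$ and $|\theta'|\le1/r$. As $\theta$ varies by at most $\ell/r<\pi$, no two tangents are parallel. By Rolle's theorem, a line contains $\gamma(s)$ for at most two values of $s$.

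\begin{proposition}[Bound from triangles]\label{triangles}
We have $N(\Ga)\le2+\ell r^{-1/3}$.
\end{proposition}

\begin{proof}
Let $\gamma(s_1),\dots,\gamma(s_N)$ be the integral points, with $s_1<\dots<s_N$; we may suppose $N\ge3$. Let $a<b<c$ be three consecutive $s_j$. The corresponding points are not collinear, so
\begin{align*}
1&\le\left|\det\big(\gamma(b)-\gamma(a),\gamma(c)-\gamma(b)\big)\right|
=\left|\int_a^b\!\!\int_b^c\sin\big(\theta(t)-\theta(s)\big)\,dt\,ds\right|\\
&\le\int_a^b\!\!\int_b^c\frac{t-s}{r}\,dt\,ds
=\frac{(b-a)(c-b)(c-a)}{2r}\le\frac{(c-a)^3}{8r}.
\end{align*}
Thus $s_{j+2}-s_j\ge2r^{1/3}$ for $1\le j\le N-2$, and the sum of these differences is at most $2\ell$.
\end{proof}

\begin{proposition}[Bound from rational lines]\label{lines}
We have $N(\Ga)\le2+3\ell\,\delta_{w,\ell/r}$.
\end{proposition}

\begin{proof}
Choose integers $q\ge1$ and $a$ with $q\ell/r+|qw-a|=\delta_{w,\ell/r}$, and let $g(s)=qy(s)-ax(s)$. Then
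\[
|g'|=|q\sin\theta-a\cos\theta|
=\left|q\,\frac{\sin(\theta-\theta_0)}{\cos\theta_0}+(qw-a)\cos\theta\right|
\le\sqrt2\,\delta_{w,\ell/r}.
\]
Hence $g$ takes at most $1+\sqrt2\,\ell\,\delta_{w,\ell/r}$ integer values. It takes each value at most twice, and $g(s)$ is an integer whenever $\gamma(s)\in\Z^2$.
\end{proof}

\section{Lower bound for all slopes}

Like the constructions in \cite{J}, \cite{G} and \cite{DU}, ours produces one integral point for each fraction in a suitable family. We describe the curve by its radius of curvature as a function of the tangent angle. This description is classical in convex geometry, where adding such functions corresponds to Minkowski addition. Its advantage here is that chords and length both depend linearly on the function.

\begin{lemma}[Lengthening a circle]\label{curve}
Suppose that $[w,w+\ell/(2r)]$ contains $n\ge1$ distinct rationals with denominators at most $M$, and that $8M(n-1)<\ell$. Then there is a strictly convex $\C^\infty$ curve $\Ga$ with
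\[
\ell(\Ga)=\ell,\qquad r(\Ga)=r,\qquad w(\Ga)=w,\qquad N(\Ga)\ge n.
\]
\end{lemma}

\begin{proof}
Let $a_1/q_1<\dots<a_n/q_n$ be these rationals, with $1\le q_j\le M$. Put $v_j=(q_j,a_j)$ and $\theta_j=\arctan(a_j/q_j)$. Since $w+\ell/(2r)\le3/2<\sqrt3$, we have
\begin{equation}\label{angles}
0\le\theta_0\le\theta_1<\dots<\theta_n<\frac\pi3,
\qquad \theta_n-\theta_0\le\frac{\ell}{2r}.
\end{equation}

For $1\le j<n$, consider the chord $c_j=\int_{\theta_j}^{\theta_{j+1}}r\,u(t)\,dt$ of a circle of radius $r$. Write it in the basis $v_j,v_{j+1}$ of $\R^2$, and raise each coordinate to the least integer strictly above it. This gives a vector
\[
e_j=\alpha_jv_j+\beta_jv_{j+1},\qquad 0<\alpha_j,\beta_j\le1,
\]
such that $c_j+e_j\in\Z^2$. As both coefficients are positive, $e_j$ is a positive multiple of $u(\varphi_j)$ for some $\varphi_j\in(\theta_j,\theta_{j+1})$.

Take a smooth function $b_j\ge0$ on $\R$, not identically zero, supported in $(\theta_j,\theta_{j+1})$ and symmetric about $\varphi_j$. By symmetry, $\int b_j(t)u(t)\,dt$ is also a positive multiple of $u(\varphi_j)$, so we can scale $b_j$ to get
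\[
\int b_j(t)u(t)\,dt=e_j.
\]
On the support of $b_j$ we have $\cos t\ge1/2$, by \eqref{angles}. Comparing first coordinates therefore gives
\begin{equation}\label{cost}
\int b_j(t)\,dt\le2(\alpha_jq_j+\beta_jq_{j+1})\le4M.
\end{equation}

Now define, for $\theta\ge\theta_0$,
\[
\rho(\theta)=r+\sum_{1\le j<n}b_j(\theta),\qquad
\gamma(\theta)=\int_{\theta_1}^{\theta}\rho(t)u(t)\,dt.
\]
We have $|\gamma'|=\rho$ and $\det(\gamma',\gamma'')=\rho^2$. So $\gamma$ is strictly convex, and its radius of curvature is $\rho$, whose minimum is $\rho(\theta_0)=r$. Its initial slope is $\tan\theta_0=w$. Since $\gamma(\theta_1)=0$ and $\gamma(\theta_{j+1})-\gamma(\theta_j)=c_j+e_j$, the points $\gamma(\theta_1),\dots,\gamma(\theta_n)$ are integral; they are distinct because their abscissas increase. Finally, by \eqref{angles} and \eqref{cost},
\[
\int_{\theta_0}^{\theta_n}\rho(t)\,dt\le\frac\ell2+4M(n-1)<\ell.
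\]
As $\rho\ge r$, there is $\theta^*>\theta_n$ with $\int_{\theta_0}^{\theta^*}\rho(t)\,dt=\ell$. The restriction of $\gamma$ to $[\theta_0,\theta^*]$ is the required curve.
\end{proof}

It remains to find the fractions. An interval of length $\eta$ typically contains about $\eta M^2$ fractions with denominators at most $M$. As is stressed in \cite{DU}, this can fail near a rational with small denominator, and a count which allows for that is proved there with the prime number theorem. We use instead a covering argument, of the kind familiar from the theory of regular and ubiquitous systems \cite{BS,BDV}.

We need Dirichlet's theorem in the following form \cite[Theorem 36]{HW}: for any real numbers $t$ and $M\ge1$, there is an irreducible fraction $a/q$ with $1\le q\le M$ and $|qt-a|\le1/M$.

\begin{lemma}[Fractions in a short interval]\label{fractions}
Let $\eta>0$ and $M\ge1$ satisfy $M\delta_{w,2\eta}\ge25$. Then $I=[w,w+\eta]$ contains at least $\eta M^2/64$ distinct rationals with denominators at most $M$.
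\end{lemma}

\begin{proof}
To each $t$ in $J=[w+\eta/8,\,w+7\eta/8]$, attach a fraction $a/q$ given by Dirichlet's theorem. Since $|w-t|\le\eta$, we have
\[
\frac{25}{M}\le\delta_{w,2\eta}\le2q\eta+|qw-a|\le3q\eta+\frac1M.
\]
Thus $q\eta\ge8/M$, and
\begin{equation}\label{short}
\left|t-\frac aq\right|\le\frac1{qM}\le\frac\eta8.
\end{equation}
In particular $a/q\in I$.

Let $a_1/q_1,\dots,a_k/q_k$ be the distinct fractions obtained in this way, numbered so that $q_1\le\dots\le q_k$. The first $j$ of them lie in $I$ and are at least $q_j^{-2}$ apart, whence $j-1\le\eta q_j^2$. On the other hand, the closed intervals with centre $a_j/q_j$ and radius $1/(q_jM)$ cover $J$. Using \eqref{short} for the term $j=1$, we get
\[
\frac{3\eta}4\le\sum_{j=1}^k\frac{2}{q_jM}
\le\frac\eta4+\frac2M\sum_{j=2}^k\sqrt{\frac{\eta}{j-1}}
\le\frac\eta4+\frac{4\sqrt{\eta k}}{M}.
\]
Hence $k\ge\eta M^2/64$.
\end{proof}

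\section{Proof of the main result}

Propositions \ref{triangles} and \ref{lines} give $N_{w,\ell,r}\le2+3m$, which implies the upper bound.

For the lower bound, note that $m>0$ and put
\[
M=\frac{25\ell}{m},\qquad \eta=\frac{\ell}{2r},\qquad
n=\left\lceil\frac{\ell}{8M}\right\rceil=\left\lceil\frac m{200}\right\rceil.
\]
The two terms in the definition of $m$ give $M\ge25r^{1/3}$ and $M\delta_{w,2\eta}\ge25$. By Lemma \ref{fractions}, the number of rationals in $[w,w+\eta]$ with denominators at most $M$ is at least
\[
\frac{\eta M^2}{64}=\frac{M^3}{16r}\cdot\frac{\ell}{8M}\ge\frac{\ell}{8M}.
\]
Being an integer, it is at least $n$. Since $8M(n-1)<\ell$, Lemma \ref{curve} gives $N_{w,\ell,r}\ge n$. Finally $n\ge1$ and $200n\ge m$, so that $201n\ge1+m$. This proves Theorem \ref{main}. \qed

\begin{rem}
The curves built in \cite{DU} have radius of curvature $O(r)$ throughout. Theorem \ref{main} does not ask for this, but a small change provides it. Among the fractions just counted, taken in increasing order, keep one in every $\lfloor M^3/(16r)\rfloor$, starting with the first. At least $\ell/(8M)$ remain, and they are at least $M/(32r)$ apart. Use $\lceil\ell/(16M)\rceil$ of them in the proof of Lemma \ref{curve}, written (not necessarily in lowest terms) with $M/2<q_j\le M$, and take $\alpha_j,\beta_j\in(1,2]$. The bound in \eqref{cost} becomes $8M$, so the length estimate still holds. The slope of $e_j$ is now a mean of the slopes of $v_j$ and $v_{j+1}$ with both weights at least $1/5$. Hence $b_j$ can be a fixed bump function rescaled to a width of order $M/r$, and its height is then $O(r)$.
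\end{rem}

\end{document}
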